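\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PE}{\mathrm{E}}
\newcommand{\PO}{\mathrm{O}}
\newcommand{\ACO}{\mathrm{AC}^0}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\Ev}{\mathit{Even}}
\newcommand{\lca}{\mathrm{lca}}
\newcommand{\Dep}{\mathrm{Dep}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\eps}{\varepsilon}

\title{Parity Games of Bounded Shrub-Depth,\\ and a Size--Depth Trade-off for Tree-Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
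Staniszewski proved that parity games on graphs of bounded tree-depth can be solved in logspace uniform $\ACO$, and asked whether the same holds for bounded shrub-depth. We answer this positively. For every class of bounded shrub-depth and every $\eps>0$, we give DLOGTIME-uniform constant-depth circuits that need no decomposition of the graph and have size $O(n^{2+\eps})$, almost linear in the adjacency matrix. We also study the dependence on the tree-depth $k$. Depth $k+O(1)$ suffices for size $n^{k+O(1)}$, given an elimination forest, and no polynomial size allows depth $k-1$. Depth $2^{O(k)}$ suffices for size $n^{\eps k+O(1)}$. This jump is unavoidable: unconditionally, every circuit family for the problem has size $n^{\Omega(k)}$ or depth $2^{\Omega(k)}$.
\end{abstract}

\section{Introduction}

In a parity game, players $\PE$ and $\PO$ push a token along the edges of a directed graph. Every vertex has an owner, who chooses the next edge, and a natural number called its rank. A player who cannot move loses. An infinite play is won by $\PE$ exactly when the largest rank seen infinitely often is even. To solve the game is to find the winner from each vertex.

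Calude et al.\ solved parity games in quasipolynomial time~\cite{CJKLS}, and very recent work of OpenAI places the problem in P (see Comin~\cite{Comin} for an account and explicit bounds). The problem is P-hard, so fast parallel algorithms can be expected only on restricted graphs. For bounded tree-width and clique-width, the polynomial algorithms of Obdr\v{z}\'alek~\cite{Obd03,Obd07} were followed by an $\mathrm{NC}^2$ bound of Fearnley and Schewe for tree-width~\cite{FS}, and by LOGCFL bounds of Ganardi~\cite{Ganardi}, who assumes that a clique-width expression is given.

Staniszewski~\cite{Stan} reached logspace uniform $\ACO$ for bounded tree-depth. For $n$ vertices, $d$ ranks and a given elimination forest of height $k$, his circuits have depth $O(k^3)$ and size $n^{O(1)}d^{O(k)}$. He also handled bounded shallow clique-width, with a decomposition as part of the input. He left open the more general case of bounded shrub-depth, where his method fails, and remarked that stronger uniformity would take more care.

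In this work we prove that \emph{on every class of bounded shrub-depth, parity games are solved by DLOGTIME-uniform $\ACO$ circuits of size $O(n^{2+\eps})$, with no decomposition given} (Theorem~\ref{thm:shrub}). The exponent does not depend on the class, which is new even for tree-depth. It is optimal up to $\eps$, since the input is an adjacency matrix.

One would like to have both a fixed exponent and depth polynomial in the tree-depth $k$. We prove that this is impossible. The table shows our bounds when the forest is given; Corollary~\ref{cor:td} treats the case when it is not.

\begin{center}
\begin{tabular}{llll}
\hline
depth & size & & \\
\hline
$O(k^3)$ & $n^{O(1)}d^{O(k)}$ & possible & \cite{Stan}\\
$k+O(1)$ & $n^{O(1)}(d+1)^k$ & possible & Theorem~\ref{thm:shallow}\\
$2^{O_\eps(k)}$ & $2^{O_\eps(k)}n^{O(1)}d^{\eps k}$ & possible & Theorem~\ref{thm:small}\\
$2^{O(k\log k)}$ & $2^{O(k\log k)}n^{O(1)}$ & possible & Theorem~\ref{thm:small}\\
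$k-1$ & any polynomial & impossible & Proposition~\ref{prop:sipser}\\
$2^{k/40}$ & $n^{k/40}$ & impossible for large $k$ & Theorem~\ref{thm:lower}\\
\hline
\end{tabular}
\end{center}

Section~\ref{sec:def} fixes notation. Section~\ref{sec:tools} shows how to remove a vertex, or a dense set of edges that we call a bundle, at the cost of a monotone search over ranks. Section~\ref{sec:shrub} builds the circuits for shrub-depth and Section~\ref{sec:td} those for tree-depth. Section~\ref{sec:lower} proves the lower bounds.

\subsection*{Related Work}

MSO-definable problems are in uniform $\ACO$ on structures of bounded tree-depth~\cite{EJT}, even with a fixed exponent~\cite{BT}. Chen and Flum~\cite{CF} obtained $\ACO$ circuits for MSO on bounded shrub-depth, by defining tree-models in first-order logic. These theorems do not cover an unbounded number of ranks, because adding the order of ranks to the structure destroys the bound on either parameter.

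Summarizing a part of a play by its largest rank goes back to~\cite{Obd03}. Our games with exits are relatives of the simulation games of~\cite{FS} and the stop games of~\cite{Stan}. The algorithms of~\cite{Obd07,Stan} add complete bipartite graphs to an arena, using the fact that one target vertex can serve all the new edges. This fails for the edge sets arising in shrub-depth, and Lemma~\ref{lem:bundle} is our replacement. Our covering procedure borrows the idea of neutralizing paths between earlier choices from the splitter and flipper games~\cite{GKS,Flipper}. For a related decomposition of graphs of bounded shrub-depth, see~\cite{OPS}.

In the lower bound, Lemma~\ref{lem:planted} adapts the planting method of Rossman~\cite{Ros08} and of Li, Razborov and Rossman~\cite{LRR}. The hard instances follow the graph used by Cohen and Pietrzak~\cite{CP} for proofs of sequential work in the random oracle model. Size--depth trade-offs for composing functions along a path were proved by Rossman~\cite{Ros24}. There, depth logarithmic in the length already allows a fixed exponent, whereas our instances need depth polynomial in their length.

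\section{Definitions and Notation}\label{sec:def}

\subsection{Games and Circuits}

We write $[n]=\{1,\dots,n\}$. A game is $G=(V=V_\PE\uplus V_\PO,E,\rank)$, and its \emph{arena} is $G$ without the ranks. We put $n=|V|$. As in~\cite{Stan}, ranks lie in $D=\{0,\dots,d-1\}$ with $d\le 2n$, and a game is encoded by its adjacency matrix, one ownership bit per vertex, and one-hot ranks. Parity games are determined~\cite{EJ}.

Circuits have AND and OR gates of unbounded fan-in, and \emph{size} is the number of wires. Negations do not count towards depth; pushing them to the inputs at most doubles the size. A circuit \emph{solves} a class of games if it outputs the winner of every vertex for all inputs from the class with the given $n$ and $d$. A family is \emph{uniform} if it is DLOGTIME-uniform~\cite{BIS}: given $n$, $d$ and gate names in binary, gate types and wires can be decided in time $O(\log n)$. For this purpose all other parameters are constants.

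\subsection{Shrub-Depth for Arenas}

\begin{definition}
An \emph{$(h,m)$-model} on $V$ is a rooted tree whose leaves are the elements of $V$, all at depth $h$, together with a coloring of $V$ by $m$ colors. The \emph{kind} of a pair $(u,v)$ with $u\ne v$ consists of the lowest common ancestor $\lca(u,v)$, the color of $u$ and the color of $v$. The model \emph{describes} a binary relation if, for $u\neq v$, membership of $(u,v)$ depends only on its kind. A class of arenas has \emph{bounded shrub-depth} if, for some $h$ and $m$, the edge relation of each of them is described by an $(h,m)$-model.
\end{definition}

This is the directed version of the notion of Ganian et al.~\cite{shrub}, in the form used in~\cite{OPS}. Loops and ownership are unrestricted.

\subsection{Tree-Depth}

An \emph{elimination forest} of an arena is a rooted forest on $V$ in which the ends of each edge lie on a common root-to-leaf path. Roots have depth $0$, and height is the largest depth. \emph{Tree-depth} is the least height of an elimination forest. When a forest is an input, it is given by the depths and the ancestor relation. (Computing these from parent pointers takes depth $O(\log k)$.)

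In a graph of tree-depth at most $k$, every undirected simple path has fewer than $2^{k+1}$ vertices~\cite[Chapter~6]{sparsity}. Classes of bounded tree-depth or bounded shallow clique-width have bounded shrub-depth~\cite{Stan}.

\section{Tools}\label{sec:tools}

\subsection{Parity Games With Exits}

Order the ranks by their appeal to $\PE$, that is, $\dots\prec3\prec1\prec0\prec2\prec\cdots$. The symbol $\max$ always refers to the usual order. The map $p\mapsto\max(p,q)$ collapses the $\preceq$-interval $\{0,\dots,q\}$ to one of its ends and fixes everything else. Hence
\begin{equation}\label{eq:mono}
p\preceq p'\quad\Longrightarrow\quad\max(p,q)\preceq\max(p',q).
\end{equation}
In particular, $\max(p,q)\succeq q$ for even $p$, and $\max(p,q)\preceq q$ for odd $p$.

A \emph{threshold} is a $\preceq$-upward closed subset of $D$. The $d+1$ thresholds form a chain under inclusion. One of them is the set $\Ev$ of even ranks. For a threshold $t$ and a rank $q$, let
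\[
t/q=\{p\in D:\max(p,q)\in t\}.
\]
This is again a threshold. It equals $t\cup\{0,\dots,q\}$ if $q\in t$, and $t\setminus\{0,\dots,q\}$ otherwise.

\begin{definition}
Let $\tau$ assign a threshold to each vertex of $G$. In the game $(G,\tau)$, the owner of the current vertex may \emph{exit} instead of moving, and must do so if there is no move. A play starts with a \emph{credit} $q\in D$. The \emph{current credit} is the maximum of $q$ and the ranks of all vertices visited so far, including the current one. An exit at $v$ ends the play, and $\PE$ wins if and only if the current credit is in $\tau(v)$. Infinite plays are decided as usual. By $\Win(G,\tau)$ we denote the set of vertices from which $\PE$ wins with credit $0$.
\end{definition}

These games are determined, because storing the credit in the position turns them into parity games. The ordinary game is the case where $\tau=\emptyset$ on $V_\PE$ and $\tau=D$ on $V_\PO$. By~\eqref{eq:mono}, the credits with which $\PE$ wins from a given vertex form a threshold.

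We define $\tau/q$ pointwise. We write $\tau[X\mapsto t]$ for the assignment that gives the vertices of $X$ a second exit with threshold $t$. As the owner picks the better exit, its value at $v$ is $\tau(v)\cup t$ for $v\in X\cap V_\PE$, is $\tau(v)\cap t$ for $v\in X\cap V_\PO$, and is $\tau(v)$ otherwise.

\subsection{Removing a Vertex}

\begin{lemma}\label{lem:vertex}
Let $c$ be a vertex of rank $\rho$, let $X$ be the set of other vertices with an edge to $c$, and let $S$ be the threshold of credits with which $\PE$ wins $(G,\tau)$ from $c$. For $q\in D$ put $q'=\max(q,\rho)$. Call an option available at $c$ \emph{$q$-good} if it is
\begin{itemize}
\item the exit, and $q'\in\tau(c)$; or
\item a loop, and $\rho$ is even; or
\item a move to a vertex of $\Win\bigl(G-c,\;(\tau/q')[X\mapsto\Ev/\rho]\bigr)$.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item $q\in S$ if and only if some option (for $c\in V_\PE$) or every option (for $c\in V_\PO$) is $q$-good.
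\item $\Win(G,\tau)\setminus\{c\}=\Win(G-c,\tau[X\mapsto S])$, and $c\in\Win(G,\tau)$ if and only if $0\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start at $c$ with credit $q$ and stop at the first return to $c$, declaring $\PE$ the winner if the largest rank on the cycle is even. The condition in item~1 says exactly that $\PE$ wins this stopped game. So it suffices to show that its winner also wins the full game, by restarting the same strategy at every return.

Suppose the winner is $\PE$. Then every completed cycle has even maximum, so she wins if there are infinitely many. Otherwise the last restart happens with a credit that is $\succeq q$. The rest of the play is winning with credit $q$, so by~\eqref{eq:mono} it is winning with the actual credit. For $\PO$ the cycles have odd maximum, the last restart has credit $\preceq q$, and the argument is the same.

For item~2, a move to $c$ leads to a position won by $\PE$ exactly when the current credit is in $S$. It can therefore be replaced by an exit with threshold $S$.
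\end{proof}

\subsection{Removing a Bundle}

\begin{definition}
A \emph{bundle} $B=(X,Y,\gamma)$ consists of a set $X$ of vertices of one player, a set $Y$ of vertices, and a labeling $\gamma$ of $X\cup Y$. Its edges are the pairs $(x,y)\in X\times Y$ with $\gamma(x)\ne\gamma(y)$. For a label $\kappa$, let $B_\kappa$ be the set of edges of $B$ that have an end labeled $\kappa$.
\end{definition}

We write $H+B$ for the game $H$ with the edges of $B$ added. Some of them may already be present; we then treat them as parallel edges, which does not affect the winner. Note that $B_\kappa$ is a union of two complete bipartite graphs. The next lemma finds a label $\kappa$ for which these two suffice, and it does so by solving games on $H$ only.

\begin{lemma}\label{lem:bundle}
Let $B=(X,Y,\gamma)$ be a bundle, and put $W_q=\Win\bigl(H,(\tau/q)[X\mapsto\Ev]\bigr)$ for $q\in D$.
\begin{itemize}
\item If $X\subseteq V_\PE$, let $L_q=\gamma(Y\cap W_q)$, let $S=\{q:|L_q|\ge2\}$, and let $q_0$ be the $\preceq$-greatest rank outside $S$.
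\item If $X\subseteq V_\PO$, let $L_q=\gamma(Y\setminus W_q)$, let $S=\{q:|L_q|\le1\}$, and let $q_0$ be the $\preceq$-least rank in $S$.
\end{itemize}
Let $\kappa$ be a label with $L_{q_0}\subseteq\{\kappa\}$, or any label if $q_0$ does not exist. Then $S$ is a threshold and
\[
\Win(H+B,\tau)=\Win\bigl(H+B_\kappa,\;\tau[X\mapsto S]\bigr).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:mono}, the set $W_q$ grows with $q$ in the order $\preceq$, so $S$ is a threshold. We assume $X\subseteq V_\PE$. The other case follows by exchanging the players and the parities, and reversing $\preceq$.

An \emph{excursion} is a part of a play that starts at some $y\in Y$ and lasts until the next use of an edge of $B$. Let $p$ denote the largest rank seen so far in the excursion. The definition of $W_q$ gives the following.
\begin{enumerate}
\item[(i)] If $y\in W_q$, then $\PE$ can ensure one of three outcomes: the excursion is infinite and she wins it; it ends with an exit that she wins with starting credit $q$; or it reaches $X$ with $p$ even.
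\item[(ii)] If $y\notin W_q$, then $\PO$ can ensure all of the following: he wins the excursion if it is infinite; he wins any exit taken, with starting credit $q$; and $p$ is odd whenever the token is in $X$.
\end{enumerate}

\emph{Suppose $\PE$ wins the right-hand game from some vertex.} She follows the same strategy on the left, until it tells her to exit at some $x\in X$ with current credit $q\in S$. As $|L_q|\ge2$, every vertex of $X$ has an edge of $B$ into $Y\cap W_q$. She takes such an edge, plays as in~(i), and repeats this whenever the third outcome occurs. All completed excursions have even maximum, so each excursion starts with credit $\succeq q$. She therefore wins, whether there are finitely or infinitely many of them.

\emph{Suppose $\PO$ wins the right-hand game from some vertex.} While playing on the left, he maintains a virtual play on the right that is consistent with his winning strategy. Moves are copied until $\PE$ uses an edge $(x,y)$ of $B\setminus B_\kappa$. At that moment the virtual credit is outside $S$, since otherwise $\PE$ could exit and win on the right. So $q_0$ exists and the virtual credit is $\preceq q_0$. Moreover $\gamma(y)\ne\kappa$, so $y\notin W_{q_0}$.

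Player $\PO$ suspends the virtual play and follows~(ii) for $q_0$. If $\PE$ ends this excursion by moving to another vertex with label different from $\kappa$, he starts a new excursion in the same way. If she moves to a vertex $y'$ with label $\kappa$, he appends the move $(x,y')$ to the virtual play and resumes copying. This move is in $B_\kappa$, because $\gamma(x)\neq\kappa$.

The real play is thus the virtual play with excursions inserted, and all completed excursions have odd maximum. By~\eqref{eq:mono}, the real credit is $\preceq$ the virtual credit during copying, and is $\preceq q_0$ when an excursion is entered. So $\PO$ wins if the play ends with an exit, and also if it ends with an infinite excursion. In the remaining case, let $p^*$ be the largest rank seen infinitely often. If $p^*$ occurs in infinitely many inserted excursions, it is the maximum of almost all of these, so it is odd. If not, it is the largest rank seen infinitely often in the virtual play, and again it is odd.
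\end{proof}

\section{Circuit Family for Shrub-Depth}\label{sec:shrub}

\subsection{Overview}

Fix $h$ and $m$. In this section, \emph{bounded} means bounded by a function of $h$ and $m$. The circuit never computes a model. It first covers the edges by a bounded number of layers, where the bundles of one layer lie in separate parts of the graph. It then removes the layers one by one, treating all parts in parallel.

Each removal requires finding a threshold. Trying all candidates at once would multiply the size by about $d$ each time. We use a constant number $r$ of search stages instead, which reduces this factor to $O(d^{1/r})$.

\subsection{Gadgets}\label{sec:gadgets}

\subsubsection{Basic Steps}

The circuit stores Boolean matrices with $O(n)$ rows and columns, and arrays of $O(n)$ words of $O(\log n)$ bits. A threshold is stored as the number of ranks outside it.

A \emph{basic step} evaluates a fixed expression $\varphi(u,v)$ for all pairs of indices. The expression may use $u$, $v$, array entries at $u$ and $v$, and matrix entries at $(u,v)$ and $(v,u)$. These are combined by comparisons, addition, subtraction, fixed shifts and case distinctions. The step stores either the Boolean matrix $\varphi(u,v)$ or the array $\min_v\varphi(u,v)$.

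A constant number of basic steps can, for all vertices simultaneously, follow a pointer, test adjacency to a vertex given by a pointer, quantify over neighbors or over a part, and compute $t/q$, $t\cup t'$ and $t\cap t'$.

One value $\varphi(u,v)$ takes constant depth and polylogarithmic size. The minimum of $g$ words takes constant depth and size $g^2\log^{O(1)}n$, by comparing all pairs. For $0<\delta\le1$, use a $g$-ary tree of such minima, where $g=\Theta(n^\delta)$ is a power of two. A basic step then has
\begin{equation}\label{eq:basic}
\text{depth }O(1/\delta)\quad\text{and}\quad\text{size }n^{2+\delta}\log^{O(1)}n.
\end{equation}

\subsubsection{Vertex Gadget}

A \emph{solver} for $G$ is a subcircuit that receives $\tau$ and outputs $\Win(G,\tau)$. Fix $r\ge1$, and let $\beta$ be the least power of two with $\beta^r>d$. Then $\beta\le2d^{1/r}$. An unknown threshold $S$ is stored as $r$ digits in base $\beta$. It can therefore be found digit by digit, in $r$ stages of at most $\beta$ parallel tests ``$q\in S$''.

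Suppose the vertices of $G$ are divided into parts with no edges between them, and a set $A$ contains at most one vertex of each part. The vertex gadget turns a solver for $G-A$ into a solver for $G$. It finds the threshold $S$ of each vertex of $A$ by Lemma~\ref{lem:vertex}(1), and then applies Lemma~\ref{lem:vertex}(2). The parts are independent games, so one copy of the solver answers one test in every part, even when different parts test different ranks. The gadget uses at most $r\beta+1$ copies of the solver, arranged in $r+1$ stages, and $O(1)$ basic steps per copy.

\subsubsection{Bundle Gadget}

Suppose $H$ is divided into parts in the same way, and $G$ arises by adding at most one bundle inside each part. The bundle gadget turns a solver for $H$ into a solver for $G$.

First, $r\beta+1$ copies of the solver find $S$ and $\kappa$ of Lemma~\ref{lem:bundle} in every part. Next, each of the two complete bipartite graphs $X'\times Y'$ forming $B_\kappa$ is replaced by a new vertex of rank $0$, with edges from $X'$ and to $Y'$. The new vertex belongs to the owner of $X'$, and its exit is losing for that player. This does not change the winner at any old vertex. Two nested vertex gadgets remove the new vertices. In total, the gadget uses at most $2(r\beta+1)^2$ copies of the solver, in $O(r^2)$ stages, and $O(1)$ basic steps per copy.

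\subsection{Covering the Arena}\label{sec:cover}

The covering proceeds in rounds $i=0,1,\dots$. It maintains a set $U_i$ of uncovered edges, where $U_0$ consists of all edges other than loops. The \emph{parts} of round $i$ are the connected components of $(V,U_i)$, with directions ignored. Each part $C$ has a \emph{leader}, its least vertex, and a list $Z_C$ of vertices of $G$. In round $0$ the lists are empty.

Round $i$ does the following in each part $C$.
\begin{enumerate}
\item Divide $C$ into \emph{types}. The leader is a type by itself. Two other vertices have the same type if they have the same owner and, in $G$, the same in-neighbors and out-neighbors in $Z_C$.
\item For every ordered pair $(P,Q)$ of types, possibly equal, form the undirected graph $N(P,Q)$ on $P\cup Q$ that joins distinct $x\in P$ and $y\in Q$ whenever $(x,y)\notin E$. Let $\gamma$ label each vertex with the least vertex of its component in $N(P,Q)$. Output the bundle $(P,Q,\gamma)$.
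\end{enumerate}
All edges of these bundles belong to $E$. Let $U_{i+1}$ be $U_i$ without them.

If $(a,b)\in U_{i+1}$, where $a$ and $b$ have types $P$ and $Q$, then $a$ and $b$ are connected in $N(P,Q)$. The \emph{witness} of $(a,b)\in U_{i+1}$ is the walk from $a$ to $\gamma(a)$ and on to $b$ in a fixed breadth-first search tree of their component, rooted at $\gamma(a)$.

Finally, let $C'\subseteq C$ be a part of round $i+1$. Let $\pi_{C'}$ be the path from the leader of $C$ to the leader of $C'$ in a fixed breadth-first search tree of the undirected graph $(C,U_i)$, rooted at the former. The list $Z_{C'}$ is $Z_C$, extended for $i\ge1$ by all vertices on the witnesses of the edges of $U_i$ that form $\pi_{C'}$. These witnesses come from round $i-1$.

\begin{proposition}\label{prop:cover}
There is $R=R(h,m)$ such that $U_R=\emptyset$ whenever $E$ is described by an $(h,m)$-model. On such arenas, the first $R$ rounds can be carried out by a bounded number of basic steps, and all lists have bounded length.
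\end{proposition}

The idea is that the paths $\pi_{C'}$ can cross a given node of the model only a few times before their witnesses form a large half graph. The proof is in Appendix~\ref{app:cover}.

\subsection{Circuit Construction}

Within its part, a type is identified by a bit string of bounded length. A \emph{layer} consists of the bundles output in one round for one pair of such strings, so it has at most one bundle in each part. There is a bounded number $w$ of layers. List them in the order of rounds.

Let $G_j$ be the game whose edges are the loops of $G$ and the edges of layers $j,\dots,w$. Then $G_1=G$ by Proposition~\ref{prop:cover}. Later partitions refine earlier ones, so no edge of $G_j$ joins two parts of the round of layer $j$. Hence the bundle gadget turns a solver for $G_{j+1}$ into a solver for $G_j$. The game $G_{w+1}$ has only loops, and is solved by one vertex gadget with singleton parts. We run the solver for $G_1$ with the thresholds of the ordinary game.

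\begin{theorem}\label{thm:shrub}
For every class of arenas of bounded shrub-depth and every $\eps>0$, there is a DLOGTIME-uniform family of circuits of constant depth and size $O(n^{2+\eps})$ that solves all parity games on arenas from the class. The input consists of the game only.
\end{theorem}

\begin{proof}
Correctness follows from Lemmas~\ref{lem:vertex} and~\ref{lem:bundle} and Proposition~\ref{prop:cover}. For fixed $r$, the circuit consists of $O(\beta^{2w+1})=O(n^{(2w+1)/r})$ basic steps, with a constant number on any path. Assume $\eps\le1$, and take $r\ge2(2w+1)/\eps$ and $\delta=\eps/3$. The bounds follow from~\eqref{eq:basic}.

For uniformity, name a gate by a constant number of binary fields: the stage and the copy at each level of the recursion, the indices $u$ and $v$, and the position inside the subcircuit for an expression or a minimum. As $\beta$ and $g$ are powers of two, wires are determined by comparing fields and their substrings. This takes time $O(\log n)$.
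\end{proof}

\section{Circuit Families for Tree-Depth}\label{sec:td}

We now track the dependence on the tree-depth $k\ge1$. Constants in $O(\cdot)$ do not depend on $k$. At first we assume that an elimination forest of height at most $k$ is given. For $0\le i\le k+1$, let $G_i$ now denote the subgame on the vertices of depth at least $i$. The subtrees rooted at depth $i$ divide $G_i$ into parts with no edges between them, and removing their roots gives $G_{i+1}$.

\subsection{Small Size}

\begin{theorem}\label{thm:small}
For every $r\ge1$, parity games with a given elimination forest of height at most $k$ are solved by uniform circuits of depth $O((r+1)^{k+1})$ and size $(3r)^{k+1}d^{(k+1)/r}n^{O(1)}$.
\end{theorem}

\begin{proof}
Nest $k+1$ vertex gadgets, using~\eqref{eq:basic} with $\delta=1$. Each gadget has $r+1$ stages and at most $r\beta+1\le3rd^{1/r}$ copies of the next solver.
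\end{proof}

The choices $r=\lceil1/\eps\rceil$ and $r=k+1$ give the two rows of the table in the introduction.

\subsection{Small Depth}

\begin{theorem}\label{thm:shallow}
Parity games with a given elimination forest of height at most $k$ are solved by uniform circuits of depth $k+O(1)$ and size $n^{O(1)}(d+1)^k$.
\end{theorem}

\begin{proof}
Let $\bar t=(t_0,\dots,t_{i-1})$ be a tuple of thresholds. For a vertex $v$ of $G_i$, consider the $t_j$ such that $v$ has an edge to its ancestor of depth $j$. Let $\tau_{\bar t}(v)$ be their union if $v\in V_\PE$, and their intersection if $v\in V_\PO$. The empty intersection is $D$. Let $W(\bar t,u)$ be the bit that says $u\in\Win(G_i,\tau_{\bar t})$. The outputs are these bits for $i=0$.

Let $e(v,u)$ say that $(v,u)\in E$ and $u$ is deeper than $v$. The \emph{entries of level $i$} are the bits $W(\bar t,u)$ and their \emph{guarded} versions $e(v,u)\wedge W(\bar t,u)$ and $\neg e(v,u)\vee W(\bar t,u)$. There are $n^{O(1)}(d+1)^k$ entries in all. Since $G_{k+1}$ is empty, those of level $k+1$ take constant depth.

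We claim that an entry of level $i\le k$ has both a DNF and a CNF of size $n^{O(1)}$, whose literals are entries of level $i+1$ and bits computable in constant depth and polynomial size. Distinguish cases according to the guard, the ancestor $c$ of $u$ at depth $i$ (if any), the owner of $c$, its rank $\rho$, its threshold $\tau_{\bar t}(c)$, and whether it has a loop. There are $n^{O(1)}$ cases. Exactly one of them holds, and each is recognized in constant depth. So it suffices to prove the claim within one case, where the entry is either constant or equal to $W(\bar t,u)$.

Apply Lemma~\ref{lem:vertex} to $c$ and its subtree. The operation $t\mapsto t/q'$ commutes with unions and intersections. By item~1 of the lemma, the statement $q\in S$ is therefore a constant, a disjunction or a conjunction of guarded entries for the tuple $(t_0/q',\dots,t_{i-1}/q',\Ev/\rho)$. This settles $u=c$. For $u\ne c$, item~2 gives $W(\bar t,u)=W((\bar t,S),u)$. This bit is monotone in $S$, so
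\[
W(\bar t,u)=\bigvee_{s}\bigl([s\subseteq S]\wedge W((\bar t,s),u)\bigr)=\bigwedge_{s}\bigl([S\not\subseteq s]\vee W((\bar t,s),u)\bigr),
\]
where $s$ ranges over thresholds. Each square bracket is a constant or a single statement $q\in S$. Distributing where necessary turns the first expression into a DNF and the second into a CNF, both of polynomial size. This proves the claim.

Compute every entry twice, once with an OR gate on top and once with an AND gate on top. For the first version, use the DNF with the AND versions of the entries of level $i+1$, and merge their top gates into the terms. The second version is dual. Each level then adds one to the depth. Top gates have fan-in $n^{O(1)}$ at every level, so each entry costs $n^{O(1)}$ wires. Uniformity follows as in Theorem~\ref{thm:shrub}, since $t/q$ is computable in time $O(\log n)$.
\end{proof}

\subsection{Computing the Elimination Forest}

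The following uses standard methods; item~(c) follows Bannach and Tantau~\cite{BT}. Here $f$ denotes a computable function.

\begin{lemma}\label{lem:forest}
For arenas of tree-depth at most $k$, an elimination forest of height at most $k$ is computed by uniform circuits of
\emph{(a)} depth $O(k)$ and size $n^{O(k)}$;
\emph{(b)} depth $O(1)$ and size $n^{f(k)}$;
\emph{(c)} depth $2^{O(k)}$ and size $f(k)n^{O(1)}$.
\end{lemma}

\begin{proof}
Ignore directions and loops, and let the empty graph have tree-depth $-1$. A nonempty connected graph has tree-depth at most $j$ if and only if deleting some vertex leaves tree-depth at most $j-1$. So for $i=0,\dots,k$ we choose, in each component of the remaining graph, the least vertex whose deletion from that component leaves tree-depth at most $k-i-1$. As paths are short, components are computed by $k+1$ Boolean matrix squarings.

(a) Compute the components of $G-Z$ for all sets $Z$ of at most $k+1$ vertices in parallel. By the recurrence, in order of decreasing $|Z|$, decide which of them have tree-depth at most $k-|Z|$. Then make the choices from the top down.

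(b) Tree-depth at most $j$ is characterized by finitely many forbidden subgraphs, of computably bounded size~\cite[Chapter~6]{sparsity}. So all predicates in~(a) can be evaluated in depth $O(1)$ by exhaustive search over paths and subgraphs. The statement that $c_0,\dots,c_i$ are the first ancestors chosen for $u$ is a conjunction of conditions of constant depth in these predicates. Try all such tuples.

(c) First build a depth-first search forest level by level. In each remaining component, take the least vertex adjacent to the vertex just removed from the enclosing component, or simply the least vertex at the first level. This is an elimination forest of height less than $2^{k+1}$.

On the induced subgraphs that we must test, tree-depth at most $j\le k$ is expressed by a first-order sentence of quantifier rank $q=O(k)$. We evaluate it bottom-up along this forest. Mark the vertices of a subtree by membership in the tested set and by the depths of their neighbors above the subtree. By the usual Ehrenfeucht--Fra\"iss\'e argument, the rank-$q$ theory of the marked graph is determined by the marks of its root and the numbers, counted up to $q$, of child subtrees with each theory. Counting up to $q$ takes depth $O(q)$, by repeatedly selecting the least element. So one test has depth $2^{O(k)}$ and size $f(k)n^{O(1)}$. We need $k+1$ stages of $n$ tests.
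\end{proof}

\begin{corollary}\label{cor:td}
With no forest given, parity games of tree-depth at most $k\ge2$ are solved by uniform circuits with each of the following bounds:
\begin{itemize}
\item depth $k+O(1)$ and size $n^{f(k)}$;
\item depth $O(k)$ and size $n^{O(k)}$;
\item depth $2^{O_\eps(k)}$ and size $f(k)n^{\eps k+O(1)}$, for any fixed $\eps>0$;
\item depth $2^{O(k\log k)}$ and size $f(k)n^{O(1)}$.
\end{itemize}
\end{corollary}

\section{Lower Bounds for Tree-Depth}\label{sec:lower}

The bounds in this section hold for nonuniform circuits, even when the forest is given. We take $d=2n$. The first bound is immediate from the depth hierarchy theorem.

\begin{proposition}\label{prop:sipser}
For $k\ge2$, parity games of tree-depth at most $k$ are not solved by circuits of polynomial size and depth $k-1$.
\end{proposition}

\begin{proof}
Some read-once monotone formulas of depth $k$ have no circuits of polynomial size and depth $k-1$~\cite{Hastad}. Such a formula is a game on a tree of height $k$. Player $\PE$ owns the OR gates and the false leaves, and player $\PO$ owns the rest.
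\end{proof}

\subsection{Overview}

For the trade-off, we show that a game of tree-depth $O(h)$ can run a program made of $2^h$ blocks of table lookups. We then plant a random computation in random tables, and ask on which planted entries each gate depends. In a circuit of size $n^{\alpha h}$, for a small constant $\alpha$, every gate depends on a set with small boundary. It follows that each level of the circuit gains only an exponentially small fraction of the blocks.

\subsection{Lookup Programs}

Fix $h\ge2$, and let $N=h2^h$. Divide the \emph{cells} $1,\dots,N$ into consecutive \emph{blocks} of $h$ cells, indexed by the strings $z\in\{0,1\}^h$ in lexicographic order. For a string $y$ of length at most $h$, let $I_y$ be the interval of cells in the blocks with prefix $y$. Let $\ell(y)$ be its last cell. If $v$ is the $i$-th cell of block $z$, put
\[
a(v)=\begin{cases}\ell(z_1\dots z_{i-1}0)&\text{if }z_i=1,\\0&\text{if }z_i=0.\end{cases}
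\]
The \emph{arguments} of $v$ are $v-1$ and $a(v)$. Both are smaller than $v$.

Let $M$ be even. The input of the program is a tuple $F$ of tables $F_v\colon[M]^2\to[M]$, one for each cell. It sets $x_0=1$, computes $x_v=F_v(x_{v-1},x_{a(v)})$ for $v=1,\dots,N$, and accepts if $x_N>M/2$.

\begin{lemma}\label{lem:sim}
There is an arena with at most $18NM^2$ vertices and tree-depth at most $4h+5$, with a vertex $s$, such that the following holds. Every $F$ determines ranks of value at most $6NM$, each depending on at most one table entry, for which $\PE$ wins from $s$ if and only if the program accepts $F$.
\end{lemma}

\begin{proof}
We first build an acyclic graph with a single sink $o$ of rank $0$. Put $\val(o)=0$. For any other vertex $u$, put $\val(u)=\max(\rank(u),p)$, where $p$ is the value of a successor that is $\preceq$-best for the owner of $u$. By~\eqref{eq:mono}, player $\PE$ can make the largest rank on the way from $u$ to $o$ be $\succeq\val(u)$, and $\PO$ can make it $\preceq\val(u)$.

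For $0\le v\le N$ and $i\in[M]$, let $\code_v(i)=2((N-v)(M+1)+i)$. Codes are even, and all codes of $v$ are smaller than all codes of $u$ when $u<v$. We create vertices $P_v^+$ and $P_v^-$ such that
\[
\val(P_v^+)=\code_v(x_v),\qquad\val(P_v^-)=\code_v(M+1-x_v).
\]
For $v=0$, they have these ranks and an edge to $o$.

A \emph{test for $x_u\ge i$} is a new vertex of rank $\code_u(i)-1$ with a single edge, to $P_u^+$. Its value is a code of $u$ if $x_u\ge i$, and is odd otherwise. Likewise, a \emph{test for $x_u\le i$} has rank $\code_u(M+1-i)-1$ and an edge to $P_u^-$.

For $v\ge1$, the vertex $P_v^+$ has rank $0$ and belongs to $\PE$. For every $(i,j)\in[M]^2$, it has an edge to a new vertex of $\PO$ of rank $0$, which has five new successors. Four of them are tests for $x_{v-1}\ge i$, $x_{v-1}\le i$, $x_{a(v)}\ge j$ and $x_{a(v)}\le j$. The fifth has rank $\code_v(F_v(i,j))$ and an edge to $o$. If $(i,j)\ne(x_{v-1},x_{a(v)})$, some test fails and the vertex of $\PO$ has odd value. Otherwise all five values are even, and the least is $\code_v(x_v)$. So $P_v^+$ has the required value. The vertex $P_v^-$ is built in the same way from $M+1-F_v(i,j)$.

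Let $s$ be a test for $x_N\ge M/2+1$, and add the edge $(o,s)$. Both players can repeat their strategies on each pass, so $\PE$ wins from $s$ exactly when $\val(s)$ is even. There are $12NM^2+2N+4$ vertices.

It remains to bound the tree-depth. Arrange the cells in a tree as follows. The root is $N$. Below it is a complete binary tree whose node at address $y$, for $|y|<h$, is the cell $\ell(y0)$. This uses the last cell of every block exactly once. At each address $z$ of length $h$, attach the other $h-1$ cells of block $z$ as a path. The branch ending there has $2h$ cells. It contains all cells of block $z$ and all their nonzero arguments.

Replace every cell $v$ by a path on $P_v^+$ and $P_v^-$, and put $o,s,P_0^+,P_0^-$ above the root. Hang each six-vertex star built for a cell of block $z$ at the end of the branch of $z$. We get an elimination tree with at most $4h+6$ vertices on a branch.
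\end{proof}

\subsection{Planting a Computation}

From now on, an input of a circuit may be any Boolean function of a single table entry. In particular, no negation gates are needed. We let $M$ grow, while $h$, the depth and the exponent of the size stay fixed. Constants in $O(\cdot)$ may depend on these three until the proof of Theorem~\ref{thm:lower}.

Choose tables $F$ and numbers $X_1,\dots,X_N\in[M]$ uniformly and independently, and put $X_0=1$. Let $e_v$ be the entry $(X_{v-1},X_{a(v)})$ of table $v$. For $\xi\in\{0,1\}^N$, obtain $F^\xi$ from $F$ by writing $X_v$ into $e_v$ for every $v$ with $\xi_v=1$. For a Boolean function $g$ of the tables, let $\Dep(g)\subseteq[N]$ be the set of coordinates on which the function $\xi\mapsto g(F^\xi)$ depends. This is a random set.

The \emph{boundary} $\partial S$ of a set $S\subseteq[N]$ consists of the cells in $[N]\setminus S$ that are arguments of cells in $S$.

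\begin{lemma}\label{lem:planted}
If $g$ has a circuit of constant depth and size $M^{O(1)}$, then for every $S\subseteq[N]$,
\[
\Pr[\Dep(g)=S]=O\bigl(M^{1/2-|\partial S|}\bigr).
\]
\end{lemma}

\begin{proof}
A $p$-restriction independently leaves each variable free with probability $p$, and otherwise sets it to a uniform bit. H\aa stad's switching lemma~\cite{Hastad} states that, under a $p$-restriction, a DNF or CNF of width $w$ has decision-tree depth at least $t$ with probability at most $(c_0pw)^t$, for an absolute constant $c_0$.

Put $p=M^{-1/(2N)}$. For a circuit of constant depth $\Delta$ and size $M^{O(1)}$, apply $\Delta$ successive $p^{1/\Delta}$-restrictions, with $w=t$ a large constant. A union bound over the gates shows that, except with probability $M^{-N}$, the restricted circuit depends on at most $J=2^t$ variables.

We now sample $(F,X)$ in another way. Take independent uniform tuples of tables $A^0$ and $A^1$. Introduce a variable $\eta_e$ for each entry $e$, which selects whether that entry is read from $A^0$ or from $A^1$. For fixed $A^0$ and $A^1$, this makes $g$ a circuit in the variables $\eta$, of the same size and depth.

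Apply a $p$-restriction, and then give the free variables uniform values too. Let $F$ consist of the selected values and $F'$ of the unselected ones. Then $F$ and $F'$ are uniform, and $F$, $F'$ and the set of free entries are independent. Choose $X_u$ for $u\in[N]\setminus S$ uniformly and independently of everything else. For $v\in S$, in increasing order, set $X_v=F'_v(X_{v-1},X_{a(v)})$. The pair $(F,X)$ has the correct distribution.

Conditioned on $(F,X)$, all entries $e_v$ with $v\in S$ are free with probability $p^{|S|}\ge M^{-1/2}$. Suppose that this happens and that $\Dep(g)=S$. For $v\in S$, writing $X_v$ into $e_v$ is the same as flipping $\eta_{e_v}$. So the restricted circuit depends on all these variables. In particular, for every $u\in\partial S$, the number $X_u$ is a coordinate of an entry on which the restricted circuit depends.

These $X_u$ are independent of the restricted circuit. If it depends on at most $J$ variables, there are at most $2J$ such coordinates. Hence
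\[
M^{-1/2}\Pr[\Dep(g)=S]\le(2J/M)^{|\partial S|}+M^{-N}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:output}
If $g$ is the output of the program, then $\Pr[\Dep(g)=[N]]\ge2^{-N-1}-o(1)$.
\end{lemma}

\begin{proof}
For $\xi=(1,\dots,1)$, the program computes $x_u=X_u$ for all $u$. Let \emph{run $v$} be the computation for the vector whose only zero is at $v$. At cell $v$ it reads the original value of $e_v$.

Expose the values cell by cell. Suppose that $X_{u-1}$ and the values of runs $1,\dots,u-1$ at cell $u-1$ are distinct. Then runs $1,\dots,u$ read the original values of distinct entries of $F_u$. These values and $X_u$ are independent and uniform, so they are distinct with probability $1-O(1/M)$. Thus the joint distribution of $X_N$ and the final values of all $N$ runs is within $o(1)$ of uniform. With the stated probability, $X_N>M/2$ and all $N$ runs reject.
\end{proof}

\subsection{Progress of a Circuit}

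\begin{proposition}\label{prop:program}
Fix integers $h\ge2$ and $C,\Delta\ge1$, and put $\sigma=2C+4$. Suppose that, for infinitely many even $M$, the program is computed by a circuit of depth at most $\Delta$ and size at most $M^C$. Then
\[
\Delta\cdot C(\sigma+1)\cdot4h\sigma^2\sum_{i\le C+1}\binom hi\;\ge\;2^h.
\]
\end{proposition}

\begin{proof}
\emph{Preparing the circuit.} Replace every gate by a tree of gates of fan-in at most $\lceil M^{1/(\sigma+1)}\rceil$. The new circuit has depth at most $\Delta C(\sigma+1)$ and has $O(M^C)$ gates, among which we count the inputs. A \emph{subgate} of a gate applies the same operation to at most $\sigma+1$ of its children. There are $O(M^{C+1})$ subgates.

By Lemma~\ref{lem:planted} and a union bound, with probability $1-O(M^{-1/2})$ every gate and subgate $g$ satisfies
\begin{equation}\label{eq:boundary}
|\partial\Dep(g)|\le C+1.
\end{equation}
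By Lemma~\ref{lem:output}, for large $M$ we can fix $(F,X)$ so that this holds and the output gate depends on all cells.

A set of cells \emph{splits} a block if it contains some but not all of its cells. Since $v-1$ is an argument of $v$, a set whose boundary has size at most $C+1$ is a union of at most $C+2$ intervals. It therefore splits at most $\sigma$ blocks.

\medskip
\emph{One gate.} Call a block \emph{new at $g$} if it is contained in $\Dep(g)$, but is not contained in $\Dep(g')$ for any child $g'$ of $g$. We claim that at most $2\sigma^2$ blocks are new at any noninput gate $g$.

By duality, assume that $g$ is an OR gate. For each new block $z$, choose a cell of $z$ and two vectors $\xi,\xi'$ that differ only at this cell and satisfy $g(F^\xi)=0$ and $g(F^{\xi'})=1$. Let $g_z$ be a child with $g_z(F^{\xi'})=1$. All children are false on $F^\xi$, so every subgate that includes $g_z$ depends on the chosen cell.

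The set $\Dep(g_z)$ splits every new block that it meets. So it meets at most $\sigma-1$ new blocks besides $z$. Draw an arc from $z$ to each of them. The resulting graph has average degree at most $2\sigma-2$. If there are more than $2\sigma^2$ new blocks, it has an independent set $Z$ of size $\sigma+1$.

Consider the subgate $g^*=\bigvee_{z\in Z}g_z$. The set $\Dep(g^*)$ meets every block of $Z$, and is contained in $\bigcup_{z\in Z}\Dep(g_z)$. By independence, its intersection with a block $z\in Z$ lies inside $\Dep(g_z)$, so it is not the whole block. Thus $\Dep(g^*)$ splits $\sigma+1$ blocks, contradicting~\eqref{eq:boundary}. This proves the claim.

\medskip
\emph{One level.} Let $K_j$ be the set of blocks that are contained in $\Dep(g)$ for some gate $g$ of depth at most $j$. An input depends on at most one cell, so $K_0=\emptyset$. At the depth of the output gate, $K_j$ contains all $2^h$ blocks. It remains to show that
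\begin{equation}\label{eq:progress}
|K_{j+1}\setminus K_j|\le4h\sigma^2\sum_{i\le C+1}\binom hi.
\end{equation}
Call a string $y$ \emph{heavy} if more than $2\sigma^2$ blocks with prefix $y$ are outside $K_j$. Let $z\in K_{j+1}\setminus K_j$, and let $g$ be a gate of depth $j+1$ such that $\Dep(g)$ contains block $z$. By the claim, $I_y\not\subseteq\Dep(g)$ for every heavy $y$.

Call a position $i$ a \emph{skip} of $z$ if $z_i=1$ and $y=z_1\dots z_{i-1}0$ is heavy. For a skip, consider the last cell of $I_y$ outside $\Dep(g)$. Either the next cell is in $\Dep(g)$, or this cell is $\ell(y)$, an argument of the $i$-th cell of block $z$. In both cases it belongs to $\partial\Dep(g)$. Different skips give disjoint intervals $I_y$. By~\eqref{eq:boundary}, the string $z$ has at most $C+1$ skips.

The string $z$ itself is not heavy. Let $y$ be its shortest prefix that is not heavy. Given $y$, there are at most $2\sigma^2$ possibilities for $z$. If the empty string is not heavy, this proves~\eqref{eq:progress}. Otherwise $y$ is a heavy string $y'$ followed by one bit. The string $y'$ is determined by its length and its skips: at any other position, the next bit is $0$ if that gives a heavy prefix, and is $1$ if not. So there are at most $2h\sum_{i\le C+1}\binom hi$ possibilities for $y$, and~\eqref{eq:progress} follows.
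\end{proof}

\begin{theorem}\label{thm:lower}
For every sufficiently large $k$ there is $n_0$ such that the following holds for $n\ge n_0$. Every circuit that solves the $n$-vertex parity games of tree-depth at most $k$, even with an elimination forest given, has depth greater than $2^{k/40}$ or size greater than $n^{k/40}$.
\end{theorem}

\begin{proof}
Put $h=\lfloor(k-5)/4\rfloor$ and $C=\lfloor h/4\rfloor-1$. For large $k$ we have $C>k/20$. Suppose that circuits of depth at most $\Delta=\lfloor2^{k/40}\rfloor$ and size at most $n^{k/40}$ exist for infinitely many $n$.

Let $M$ be the largest even number with $18NM^2\le n$, and pad the arena of Lemma~\ref{lem:sim} with isolated vertices. The arena and its forest are fixed, so every input bit depends on at most one table entry. For fixed $k$ we have $n=O(M^2)$. Hence, for large $n$, we obtain circuits for the program of depth at most $\Delta$ and size at most $M^C$.

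The entropy bound gives $\sum_{i\le h/4}\binom hi\le2^{0.82h}$. Proposition~\ref{prop:program} then yields $\Delta=\Omega(2^{0.18h}/h^5)=\Omega(2^{0.045k}/k^5)$, with absolute constants. This exceeds $2^{k/40}$ for large $k$, a contradiction.
\end{proof}

\section{Conclusions and Further Work}

Parity games of bounded shrub-depth are in DLOGTIME-uniform $\ACO$, with circuits of almost linear size and no decomposition in the input. For undirected graphs, no larger family of classes closed under first-order transductions has this property. Indeed, every class of unbounded shrub-depth transduces all paths~\cite{OPS}. On disjoint unions of paths even reachability is outside $\ACO$, by the usual reduction from the parity function~\cite{FSS}.

For tree-depth $k$, the optimal depth of polynomial-size circuits is $k+O(1)$. For every fixed $0<\eps\le1/40$ and large $k$, the optimal depth at size $n^{\eps k}$ is $2^{\Theta(k)}$. In particular, the exponent $O(k)$ in the size bound of~\cite{Stan} cannot be improved at depth $O(k^3)$.

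One gap remains. At size $f(k)n^{O(1)}$, we only locate the optimal depth between $2^{\Omega(k)}$ and $2^{O(k\log k)}$. We have also not tried to optimize the depth in Theorem~\ref{thm:shrub}, whose proof uses Ramsey's theorem.

\appendix

\section{Proof of Proposition~\ref{prop:cover}}\label{app:cover}

We begin with some elementary facts about models. Here a \emph{walk} is any sequence of at least two vertices in which consecutive ones are distinct. Its \emph{steps} are the consecutive pairs.

\begin{lemma}\label{lem:model}
Fix an $(h,m)$-model.
\begin{enumerate}
\item Among any $s$ pairs $(a_i,b_i)$ of one kind, there are at least $s/4$ such that $(a_i,b_j)$ has that kind for all selected $i$ and $j$.
\item Let $\pi_1,\dots,\pi_s$ be walks, each starting where the previous one ends. Suppose that, for every node $l$, at most $g$ of them have a step whose lowest common ancestor is $l$. Then $s<(g+1)^h$.
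\item If the model describes an undirected graph, its components have diameter less than $(4m^2+1)^h$. Moreover, the relation of lying in one component is described by a model on the same tree with $4hm^2+1$ colors.
\item There is $s_0=s_0(h,m)$ with the following property. If the model describes $E$, there are no vertices $a_1,\dots,a_{s_0},y_1,\dots,y_{s_0}$ with $(a_i,y_j)\in E$ for all $i<j$ and $(a_i,y_j)\notin E$ for all $i>j$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $l$ be the node of the kind. Assign each child of $l$ to the left or the right at random. Select the pairs with $a_i$ below a left child and $b_i$ below a right child. Each pair is selected with probability $1/4$.

2. We use induction on $h$. For $h=0$ there are no walks. Otherwise, delete the at most $g$ walks that have a step whose lowest common ancestor is the root. The rest form at most $g+1$ consecutive runs, each of which stays below one child. So $s\le g+(g+1)((g+1)^{h-1}-1)$.

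3. A shortest path has at most four steps of each kind, since five would give a shortcut by item~1. Item~2, applied to single steps, bounds the length.

By item~1 again, the edges of one kind lie in at most four components. Call the lowest common ancestor of a nonsingleton component its \emph{top}. The component contains an edge whose lowest common ancestor is its top, so at most $4m^2$ components share a top. Number them. Color each vertex by the depth $j$ of the top of its component and by the number of the component. Give isolated vertices an extra color. Two distinct vertices lie in one component exactly when they have the same color, this is not the extra color, and their lowest common ancestor has depth at least $j$.

4. If $s_0$ is large, Ramsey's theorem gives four indices, renamed $1,\dots,4$, with the following properties. All $a_i$ have one color. The depth of $\lca(a_i,y_j)$ has one value $\lambda$ for $i<j$, and one value $\lambda'$ for $i>j$.

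The pairs $(a_3,y_4)$, $(a_1,y_4)$ and $(a_1,y_2)$ show that $a_3$ and $y_2$ have a common ancestor at depth $\lambda$. So $\lambda'\ge\lambda$, and symmetrically $\lambda\ge\lambda'$. Hence $\lca(a_1,y_2)=\lca(a_3,y_2)$. The pairs $(a_1,y_2)$ and $(a_3,y_2)$ are then equal or of the same kind, yet only the first is an edge. This is a contradiction.
\end{proof}

Now fix an $(h,m)$-model that describes $E$.

\begin{lemma}\label{lem:rounds}
There is $R=R(h,m)$ with $U_R=\emptyset$.
\end{lemma}

\begin{proof}
Suppose $U_R\ne\emptyset$. Then there are parts $C_0\supseteq\dots\supseteq C_R$ of rounds $0,\dots,R$, each with at least two vertices. Let $v_i$ be the leader of $C_i$. If $(v_i,y)\in U_i$ and $y$ has type $Q$, then $y$ is isolated in $N(\{v_i\},Q)$. So this edge is covered in round $i$, and the same holds for edges into $v_i$. Thus $v_{i+1}\ne v_i$, and the paths $\pi_i=\pi_{C_{i+1}}$, for $0\le i<R$, are consecutive walks. By Lemma~\ref{lem:model}(2), it suffices to bound, for each kind, the number of $i$ such that $\pi_i$ uses an edge $(a_i,b_i)\in U_i$ of that kind.

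Let $l$ be the node of the kind. Discard $i=0$, and keep the indices of the more frequent parity. The witness of $(a_i,b_i)$ starts below a child of $l$ and ends outside the subtree of that child. So it has a step whose lowest common ancestor is $l$ or an ancestor of $l$. This step is a pair $(x_i,y_i)\notin E$, where $x_i$ has the type of $a_i$ and $y_i$ has the type of $b_i$ in round $i-1$.

There are at most $hm^2$ possible kinds for $(x_i,y_i)$. Keep the most frequent one. Apply Lemma~\ref{lem:model}(1), first to the pairs $(a_i,b_i)$ and then to the pairs $(x_i,y_i)$. For all remaining $i$ and $j$ we have
\[
(a_i,b_j)\in E\qquad\text{and}\qquad(x_j,y_i)\notin E.
\]
If $i<j$, then $j\ge i+2$, so $a_i$ and $y_i$ occur in $Z_{C_{i+1}}\subseteq Z_{C_{j-1}}$. In round $j-1$, the vertex $y_j$ has the type of $b_j$, which gives $(a_i,y_j)\in E$. The vertex $a_j$ has the type of $x_j$, which gives $(a_j,y_i)\notin E$. By Lemma~\ref{lem:model}(4), fewer than $s_0$ indices remain. So we started with at most $32hm^2s_0+1$.
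\end{proof}

The bound $R$ does not depend on the lengths of the lists. We can now bound those.

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
We show two statements by induction on $i\le R$. For every part $C$ of round $i$, the list $Z_C$ has bounded length. Also, the restriction of $U_i$ to $C$ is described by a model with a bounded number of colors, on the original tree restricted to $C$. Both are clear for $i=0$.

Assume them for $i$. Then $C$ has a bounded number of types. Each graph $N(P,Q)$ is described on the same tree with $2m$ colors. By Lemma~\ref{lem:model}(3), witnesses have bounded length, and the component relation of $N(P,Q)$ is described with a bounded number of colors. A pair belongs to $U_{i+1}$ exactly when it belongs to $U_i$ and its ends lie in one component of the graph for their types. So the product of all these colorings with the types describes $U_{i+1}$ on $C$. By Lemma~\ref{lem:model}(3) again, $(C,U_i)$ has bounded diameter. The paths $\pi_{C'}$ and the lists $Z_{C'}$ therefore have bounded length. This completes the induction.

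For the implementation, every vertex stores the leader and the list of its part. Types are computed by a bounded number of adjacency tests. There is a bounded number of pairs of type identifiers. For each of them, the graphs $N(P,Q)$ of different parts are disjoint, so they fit in one matrix.

All graphs involved have components of bounded diameter. Repeatedly taking a minimum over neighbors therefore finds the least vertex of each component, the distances from it, and the parent pointers of a breadth-first search tree. Paths and witnesses are obtained by following a bounded number of these pointers. So each round takes a bounded number of basic steps, and Lemma~\ref{lem:rounds} bounds the number of rounds.
\end{proof}

\end{document}
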